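\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\opmod}{\operatorname{mod}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\det}{\operatorname{det}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
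\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Iterated local cohomology via half-spaces and parity]{Iterated local cohomology for determinantal rings via half-spaces and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of L\H{o}rincz and Raicu that describe iterated local cohomology with support in generic determinantal varieties. The composition factors are read off from the compactly supported cohomology of the set of matrices of bounded rank in a real half-space. For square matrices, the indecomposable summands are then found by setting one column equal to zero and comparing parities. The formulas for the Lyubeznik numbers follow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

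Fix integers $m\geq n\geq 1$, and let $S=\C[x_{ij}]$ be the ring of polynomial functions on the space $X=\C^{m\times n}$ of matrices. The group $\GL=\GL_m(\C)\times\GL_n(\C)$ acts on $X$ with orbits $O_0,\dots,O_n$, indexed by rank. The category $\opmod_{\GL}(\D_X)$ of \defi{equivariant coherent $\D_X$-modules} has simple objects $D_0,\dots,D_n=S$, where the support of $D_p$ is $\ol{O}_p$. In \cite{LR20}, L\H{o}rincz and Raicu found the $\D_X$-module structure of all the \defi{iterated local cohomology groups}
\begin{equation}\label{eq:iterated}
H^{\bullet}_{\ol{O}_{i_1}}(H^{\bullet}_{\ol{O}_{i_2}}(\cdots H^{\bullet}_{\ol{O}_{i_r}}(D_p)\cdots)).
\end{equation}
Our purpose is to derive their results from one elementary calculation in topology, together with the general theory of $\D$-modules.

If $M$ is supported in $\ol{O}_t$ then $H^{\bullet}_{\ol{O}_t}(M)$ is just $M$ in degree zero, so we leave this case out of the statements. We write $[M]$ for the class of $M$ in the Grothendieck group, and $[M:D_s]$ for the multiplicity of $D_s$ as a composition factor of $M$.

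\begin{theorem}[{\cite[Theorem~1.1]{LR20}}]\label{thm:factors}
If $0\leq t<p\leq n\leq m$ then
\begin{equation}\label{eq:factors}
\sum_{j\geq 0}[H^j_{\ol{O}_t}(D_p)]\cdot q^j=\sum_{s=0}^t[D_s]\cdot q^{(p-t)^2+(p-s)(m-n)}\cdot\binom{n-s}{p-s}_{q^2}\cdot\binom{p-1-s}{t-s}_{q^2}.
\end{equation}
\end{theorem}

For $m>n$ this determines \eqref{eq:iterated}, because $\opmod_{\GL}(\D_X)$ is semi-simple (Lemma~\ref{lem:semisimple}). For $m=n$ non-split extensions occur. In that case let $F_k\subseteq S_{\det}$ be the $\D_X$-submodule generated by $\det^{-k}$ for $0\leq k\leq n$, let $F_{-1}=0$, and put
\[Q_p=S_{\det}/F_{n-p-1}\quad\mbox{for }0\leq p\leq n.\]
Let $\add(Q)$ be the class of finite direct sums of these modules. One has $[Q_p]=[D_0]+\dots+[D_p]$ (Lemma~\ref{lem:filtration}), so the composition factors of a module in $\add(Q)$ determine its summands. The next theorem therefore settles \eqref{eq:iterated} for square matrices.

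\begin{theorem}[{\cite[Theorem~1.6]{LR20}}]\label{thm:square}
If $0\leq t<p\leq n=m$ then $H^j_{\ol{O}_t}(D_p)$ and $H^j_{\ol{O}_t}(Q_p)$ belong to $\add(Q)$ for all $j$, and
\begin{equation}\label{eq:square}
\sum_{j\geq 0}[H^j_{\ol{O}_t}(Q_p)]\cdot q^j=\sum_{s=0}^t[Q_s]\cdot q^{(p-t)^2+2(p-s)}\cdot\binom{n-1-s}{p-s}_{q^2}\cdot\binom{p-1-s}{t-s}_{q^2}.
\end{equation}
\end{theorem}

\begin{example}\label{ex:3x3}
Take $m=n=3$, $p=2$ and $t=1$. The right side of \eqref{eq:factors} is $[D_1]\cdot(q+q^3)+[D_0]\cdot(q+q^3+q^5)$, so $H^j_{\ol{O}_1}(D_2)$ is equal to $Q_1,Q_1,Q_0$ for $j=1,3,5$. By \eqref{eq:square}, $H^j_{\ol{O}_1}(Q_2)$ is equal to $Q_1,Q_0$ for $j=3,5$. The same pattern appears for $4\times 2$ matrices, where $H^j_{\ol{O}_1}(D_2)$ is equal to $D_1,D_0$ for $j=3,5$.
\end{example}

For $p<n$, the \defi{Lyubeznik numbers} $\lambda_{i,j}$ of $\ol{O}_p$ at the origin \cite{Lyu93} and their generating function are defined by
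\[H^i_{\ol{O}_0}(H^{mn-j}_{\ol{O}_p}(S))\simeq D_0^{\oplus\lambda_{i,j}},\qquad L_p^{m,n}(q,w)=\sum_{i,j}\lambda_{i,j}\cdot q^i\cdot w^j.\]

\begin{corollary}[{\cite[Theorems~1.3 and~1.5]{LR20}}]\label{cor:lyubeznik}\leavevmode
\begin{enumerate}
\item[(a)] If $m>n>p$ then
\[L_p^{m,n}(q,w)=\sum_{s=0}^p q^{s^2+s(m-n)}\cdot\binom{n}{s}_{q^2}\cdot w^{p^2+2p+s(m+n-2p-2)}\cdot\binom{n-1-s}{p-s}_{w^2}.\]
\item[(b)] We have $L_{n-1}^{n,n}(q,w)=(qw)^{n^2-1}$, and $L_p^{n,n}(q,w)=L_p^{n+1,n-1}(q,w)$ for $p\leq n-2$.
\end{enumerate}
\end{corollary}

The case $p=n$ of Theorem~\ref{thm:factors} is due to Raicu and Weyman \cite{RW14,RW16}. Perlman later obtained that case from the Grothendieck--Cousin complex and the structure of parabolic Verma modules \cite{Per24}, and simplified and extended his method in \cite{Per26}. The only earlier proof of the full statements that we know is the one in \cite{LR20}. There, Theorem~\ref{thm:factors} is deduced from the case $p=n$, the characters of the modules $D_p$, the syzygies of certain determinantal thickenings, and a binomial identity. Theorem~\ref{thm:square} requires in addition a quiver description of $\opmod_{\GL}(\D_X)$, and vanishing theorems based on Grothendieck duality and Bott's theorem. We use none of these ingredients, and the case $p=n$ is proved along with the others.

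Our argument has two steps. In the first, we count the composition factors $D_s$ by taking compactly supported cohomology on one half of a slice transverse to $O_s$. After passing to a small resolution of $\ol{O}_p$, the space to be studied is a fiber bundle, whose base and fiber give the two binomial coefficients in \eqref{eq:factors}. In the second step, we restrict from $n\times n$ to $n\times(n-1)$ matrices. For $p<n$ this turns $Q_p$ into a shift of a simple module, and it allows us to detect membership in $\add(Q)$ by a parity condition (Proposition~\ref{prop:parity}). That condition and the formula \eqref{eq:square} are both read off from \eqref{eq:factors}.

Several of the ideas come from elsewhere. The half-space functors are a form of the normal Morse groups of \cite{GM88} (see also \cite{KS90}), and microlocal methods were applied to the rank stratification in \cite{BG99}. That these functors count composition factors reflects the irreducibility of characteristic cycles proved in \cite{BFL90}; here it comes out of the calculation. The small resolutions go back to Zelevinsky \cite{Zel83}. Our Lemma~\ref{lem:halfspace} refines the Euler characteristic of the complex link found in \cite[Proposition~3]{EGZ09}, and is a topological counterpart of the character sums over matrices of given rank in \cite{Del78}. Finally, Lemma~\ref{lem:addQ} can also be extracted from the quiver in \cite[Section~5.1]{LW19}, and our use of the Fourier transform in its proof is borrowed from that work.

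Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:factors} contains the proofs of Theorem~\ref{thm:factors} and Corollary~\ref{cor:lyubeznik}(a), and Section~\ref{sec:square} those of Theorem~\ref{thm:square} and Corollary~\ref{cor:lyubeznik}(b).

\section{Preliminaries}\label{sec:prelim}

\subsection{Poincar\'e polynomials and Gaussian binomial coefficients}\label{subsec:poincare}

Sheaves of vector spaces are taken in the classical topology. For a locally compact space $T$ we write $P(T;q)=\sum_k\dim H^k_c(T,\C)\cdot q^k$. We use proper base change, and the long exact sequence in $H_c^\bullet$ for a closed subset and its complement \cite[Chapter~II]{KS90}. Recall that $Rf_!\C=\C[-2r]$ if $f$ is a complex vector bundle of rank $r$, and that
\begin{equation}\label{eq:acyclic}
H^{\bullet}_c(T,\C)=0\quad\mbox{if $T$ is a closed half-space }[0,\infty)\times\mathbb{R}^k.
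\end{equation}
The Grassmannian $\mathbb{G}(b,a)$ of $b$-dimensional subspaces of $\C^a$ is simply connected, and its Poincar\'e polynomial is the \defi{Gaussian binomial coefficient} $\binom{a}{b}_{q^2}=\binom{a}{a-b}_{q^2}$. We set this equal to zero unless $0\leq b\leq a$. We have
\begin{equation}\label{eq:binomials}
\binom{a}{b}_{q^2}=q^{2b}\binom{a-1}{b}_{q^2}+\binom{a-1}{b-1}_{q^2}\ \mbox{ for }a\geq1,\qquad\binom{a}{b}_{q^{-2}}=q^{-2b(a-b)}\binom{a}{b}_{q^2}.
\end{equation}

\subsection{Equivariant $\D$-modules}\label{subsec:equivariant}

The category $\opmod_{\GL}(\D_X)$ is a full subcategory of the category of $\D_X$-modules, closed under subquotients and under the functors $H^j_{\ol{O}_t}$. Its objects are rational representations of $\GL$, and its morphisms commute with $\GL$. There are finitely many orbits and their stabilizers are connected, which has the following consequences \cite[Section~11.6]{HTT08}. Every object is regular holonomic, and so has finite length. An equivariant coherent $\D$-module on $O_p$ is a direct sum of copies of $\OO_{O_p}$. The simple object $D_p$ is the minimal extension of $\OO_{O_p}$, and its endomorphisms are scalars.

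\defi{Holonomic duality} $\mathbb{D}$ is a contravariant self-equivalence of $\opmod_{\GL}(\D_X)$ which fixes every $D_p$. The \defi{Fourier transform} $\mathcal{F}$ is the twist by the automorphism $x_{ij}\mapsto\partial_{ij}$, $\partial_{ij}\mapsto-x_{ij}$ of the Weyl algebra. It is a covariant self-equivalence of $\opmod_{\GL}(\D_X)$, with $\mathcal{F}(S)=D_0$ \cite[Section~4.3]{LW19}.

\subsection{The Riemann--Hilbert correspondence}

By a \defi{complex} on $X$ we mean an object $K$ of the bounded derived category of $\D_X$-modules with regular holonomic cohomology. The \defi{solution functor} $\Sol(K)=R\mathcal{H}om_{\D_X^{an}}(K^{an},\OO_X^{an})[\dim X]$ is a contravariant triangulated equivalence onto the algebraically constructible derived category \cite[Chapter~7]{HTT08}. It takes $D_p$ to the intersection complex of $\ol{O}_p$. For a closed subvariety $Z$, and for a smooth closed subvariety $X'$ of codimension $c$, it satisfies
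\begin{equation}\label{eq:Sol}
\Sol(R\Gamma_Z K)=\Sol(K)_Z,\qquad\Sol\big(\OO_{X'}\oo^L_{\OO_X}K[-c]\big)=\Sol(K)|_{X'}.
\end{equation}
Here $(-)_Z$ is restriction to $Z$ followed by extension by zero.

\subsection{Small resolutions}

Let $d_p=p(m+n-p)=\dim O_p$, and consider the vector bundle
\[Y_p=\{(V,A)\in\mathbb{G}(n-p,n)\times X:\ A(V)=0\}\]
over $\mathbb{G}(n-p,n)$. The projection $\pi_p:Y_p\to X$ is proper, and birational onto $\ol{O}_p$. For $r<p$, its fibers over $O_r$ are Grassmannians of dimension $(n-p)(p-r)$, and
\[2(n-p)(p-r)<(m+n-p-r)(p-r)=d_p-d_r.\]
Thus $\pi_p$ is a small resolution, and by \cite[Section~6.2]{GM83} it computes the intersection complex:
\begin{equation}\label{eq:small}
\Sol(D_p)=R\pi_{p*}\C_{Y_p}[d_p].
\end{equation}

\section{Composition factors of local cohomology}\label{sec:factors}

In this section we prove Theorem~\ref{thm:factors}, beginning with the calculation on which it rests.

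\subsection{Matrices of bounded rank in a half-space}

For an $a\times b$ matrix $B$ with $a\geq b$ we write $\tr B=B_{11}+\dots+B_{bb}$, and we define
\[T^r_{a,b}=\{B\in\C^{a\times b}:\ \rk B\leq r,\ \Re\tr B\geq 0\}.\]

\begin{lemma}\label{lem:halfspace}
If $a\geq b\geq 1$ then $P(T^r_{a,b};q)=q^{r^2+2r}\cdot\binom{b-1}{r}_{q^2}$ for all $r$.
\end{lemma}

\begin{proof}
Both sides vanish for $r<0$, so let $r\geq0$. We use induction on $b$. The space $T^r_{a,1}$ is a point for $r=0$ and a closed half-space for $r>0$, which settles the case $b=1$.

For $b\geq2$, write $B=(B'\,|\,v)$ where $v$ is the last column, and let $f:T^r_{a,b}\to\C^{a\times(b-1)}$ send $B$ to $B'$. If $\rk B'\leq r$ then
\[f^{-1}(B')=\{v\in E:\ \Re v_b\geq-\Re\tr B'\},\]
where $E=\C^a$ if $\rk B'<r$, and $E$ is the column space of $B'$ if $\rk B'=r$. This fiber is a closed half-space unless the coordinate $v_b$ vanishes identically on $E$, that is, unless $\rk B'=r$ and row $b$ of $B'$ is zero. By \eqref{eq:acyclic}, the stalks of $Rf_!\C$ therefore vanish outside the locally closed set
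\[U=\{B':\ \rk B'=r,\ \mbox{row $b$ of $B'$ is zero},\ \Re\tr B'\geq0\}\ \simeq\ T^r_{a-1,b-1}\setminus T^{r-1}_{a-1,b-1}.\]
Over $U$ the map $f$ is a complex vector bundle of rank $r$, so $P(T^r_{a,b};q)=q^{2r}\cdot P(U;q)$.

By induction, $H^{\bullet}_c(T^r_{a-1,b-1})$ and $H^{\bullet}_c(T^{r-1}_{a-1,b-1})$ live in degrees of opposite parity, so the restriction map between them is zero. The long exact sequence and \eqref{eq:binomials} then give
\[P(U;q)=q^{r^2+2r}\binom{b-2}{r}_{q^2}+q\cdot q^{r^2-1}\binom{b-2}{r-1}_{q^2}=q^{r^2}\binom{b-1}{r}_{q^2}.\qedhere\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:factors}}

For $0\leq s\leq n$ consider the set of block diagonal matrices
\[\Sigma_s=\{\diag(\mathrm{Id}_s,B):\ B\in\C^{(m-s)\times(n-s)},\ \Re\tr B\geq0\}\subseteq X,\]
and for a complex $K$ define the vector spaces
\[\mu_s^j(K)=H_c^{-d_s-j}(\Sigma_s,\Sol(K))^{\vee}.\]
The functors $\mu_s^j$ are covariant, and they take distinguished triangles to long exact sequences. For all $0\leq t,p\leq n$, base change together with \eqref{eq:Sol} and \eqref{eq:small} gives
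\begin{equation}\label{eq:mu}
\mu^j_s(R\Gamma_{\ol{O}_t}D_p)=H_c^{d_p-d_s-j}(Z,\C)^{\vee},\quad\mbox{where }Z=\pi_p^{-1}(\Sigma_s\cap\ol{O}_t).
\end{equation}

The space $Z$ is empty if $s>\min(t,p)$. Otherwise set $b=p-s$ and $r=t-s$, so that
\[Z=\{(V,B)\in\mathbb{G}(n-p,n-s)\times T^{r}_{m-s,n-s}:\ B(V)=0\}.\]
This is a point if $b=0$. Suppose that $b\geq1$. The group $\GL_{n-s}(\C)$ acts on $Z$ by
\[g\cdot(V,B)=\big(gV,\ \diag(g,\mathrm{Id}_{m-n})\cdot B\cdot g^{-1}\big),\]
and it acts transitively on $\mathbb{G}(n-p,n-s)$. Hence $Z$ is a locally trivial bundle over this Grassmannian. Its fiber over the span of the last $n-p$ basis vectors is $T^r_{m-s,b}$. The base is simply connected with only even cohomology, and by Lemma~\ref{lem:halfspace} the groups $H^\bullet_c$ of the fiber live in a single parity. The Leray spectral sequence for $H^\bullet_c$ thus degenerates, and
\begin{equation}\label{eq:PZ}
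P(Z;q)=\binom{n-s}{b}_{q^2}\cdot q^{r^2+2r}\cdot\binom{b-1}{r}_{q^2}.
\end{equation}

We first take $t=n$, so that $R\Gamma_{\ol{O}_t}D_p=D_p$. Here $r\geq b$, so \eqref{eq:PZ} vanishes. It follows that $\mu_s^j(D_p)$ is $\C$ if $s=p$ and $j=0$, and is zero otherwise. By induction on length, every $M\in\opmod_{\GL}(\D_X)$ has $\mu_s^j(M)=0$ for $j\neq0$, and $\dim\mu_s^0(M)=[M:D_s]$. Using truncation triangles, we get
\[\dim\mu_s^j(K)=[H^j(K):D_s]\]
for every complex $K$ with cohomology in $\opmod_{\GL}(\D_X)$.

Now take $t<p$ and $K=R\Gamma_{\ol{O}_t}D_p$. For $s>t$ the module $D_s$ does not occur in $H^\bullet(K)$. For $s\leq t$ we obtain from \eqref{eq:mu}, \eqref{eq:PZ} and \eqref{eq:binomials} that
\[\sum_j[H^j_{\ol{O}_t}(D_p):D_s]\cdot q^j=q^{d_p-d_s}\cdot P(Z;q^{-1})=q^e\cdot\binom{n-s}{b}_{q^2}\cdot\binom{b-1}{r}_{q^2},\]
where
\[e=b(m+n-p-s)-2b(n-p)-(r^2+2r)-2r(b-1-r)=(b-r)^2+b(m-n).\]
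This is \eqref{eq:factors}.\qed

\subsection{The proof of Corollary~\ref{cor:lyubeznik}(a)}\label{subsec:lyub-a}

The following fact is known \cite[Section~5.1]{LW19}, and it is also a quick consequence of Theorem~\ref{thm:factors}.

\begin{lemma}\label{lem:semisimple}
If $m>n$ then $\opmod_{\GL}(\D_X)$ is semi-simple.
\end{lemma}

\begin{proof}
It suffices to split every extension $0\to D_p\to M\to D_t\to0$. If $t<p$ then $H^j_{\ol{O}_t}(D_p)=0$ for $j\leq1$ by \eqref{eq:factors}, so the submodule $H^0_{\ol{O}_t}(M)$ maps isomorphically onto $D_t$. The case $t>p$ follows by duality. If $t=p$ then $M$ has no non-zero submodule or quotient supported in $\ol{O}_p\setminus O_p$. It is then the minimal extension of an equivariant module on $O_p$, which must be $\OO_{O_p}^{\oplus2}$.
\end{proof}

For $m>n>p$, the module $H^{mn-j}_{\ol{O}_p}(S)$ is therefore the direct sum of its composition factors. Applying \eqref{eq:factors} to $H^\bullet_{\ol{O}_p}(D_n)$ and to $H^{\bullet}_{\ol{O}_0}(D_s)$ gives
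\[L_p^{m,n}(q,w)=\sum_{s=0}^p q^{s^2+s(m-n)}\binom{n}{s}_{q^2}\cdot w^{mn-(n-p)^2-(n-s)(m-n)}\binom{n-1-s}{p-s}_{w^{-2}}.\]
By \eqref{eq:binomials}, replacing $w^{-2}$ with $w^2$ in the last factor lowers the exponent of $w$ by $2(p-s)(n-1-p)$, which leaves $p^2+2p+s(m+n-2p-2)$.\qed

\section{Module structure for square matrices}\label{sec:square}

From now on $m=n$. Let $X'\simeq\C^{n\times(n-1)}$ be the subspace of matrices in $X$ whose last column is zero (a point if $n=1$). We mark with a prime the objects attached to $X'$, and agree that $D'_{-1}=D'_n=0$ and $Y'_{-1}=Y'_n=\emptyset$. For a complex $K$ on $X$ we put
\[\rho K=\OO_{X'}\oo^L_{\OO_X}K[-n].\]
By \eqref{eq:Sol} we have $\Sol(\rho K)=\Sol(K)|_{X'}$, and
\begin{equation}\label{eq:commute}
\rho(R\Gamma_{\ol{O}_t}K)\simeq R\Gamma_{\ol{O}'_t}(\rho K)\quad\mbox{for }t<n.
\end{equation}
We will deduce Theorem~\ref{thm:square} from the following criterion, proved in Section~\ref{subsec:parity}. All congruences below are modulo $2$.

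\begin{proposition}\label{prop:parity}
Let $K$ be a complex whose cohomology modules belong to $\opmod_{\GL}(\D_X)$ and are supported in $\ol{O}_{n-1}$. For $0\leq s<n$ and $j\in\Z$ put $c_{s,j}=[H^{j+s}(\rho K):D'_s]$. Suppose that there is an integer $\epsilon$ such that $c_{s,j}=0$ whenever $j\not\equiv\epsilon$. Then
\[H^j(K)\simeq\bigoplus_{s=0}^{n-1}Q_s^{\oplus c_{s,j}}\quad\mbox{for all }j.\]
\end{proposition}

\subsection{The localization at the determinant}

The composition series of $S_{\det}$ is due to Raicu \cite[Theorem~1.1]{Rai16}. We include a short proof, based on the classical Cauchy integral over the unitary group, so that nothing here depends on character calculations.

\begin{lemma}\label{lem:filtration}
We have $F_n=S_{\det}$ and $F_k/F_{k-1}\simeq D_{n-k}$ for $0\leq k\leq n$. In particular $Q_0=D_0$, and for $1\leq p\leq n$ there are exact sequences
\begin{equation}\label{eq:DQQ}
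0\lra D_p\lra Q_p\lra Q_{p-1}\lra0.
\end{equation}
\end{lemma}

\begin{proof}
Since $S_{\det}/S=H^1_{\ol{O}_{n-1}}(S)$, Theorem~\ref{thm:factors} gives $[S_{\det}]=[D_0]+\dots+[D_n]$. It then suffices to show, for $1\leq k\leq n$, that the support of $F_k/F_{k-1}$ contains the point $x=\diag(\mathrm{Id}_{n-k},0)$. Indeed, the $n+1$ quotients will then be $D_0,\dots,D_n$ in some order, and their supports force the order.

Where the upper left minor $u$ of size $n-k$ is invertible, take as coordinates the entries in the first $n-k$ rows or columns, together with those of the $k\times k$ Schur complement $B$. Then $\det=u\cdot\det B$. For $f\in S_{u\det}$, fix the coordinates other than $B$ at their values at $x$, and let $\phi(f)=\int_{\mathrm{U}(k)}f\,dB$, where $dB=\bigwedge dB_{ij}$. The form $(\det B)^{-k}dB$ restricts to a non-zero multiple of Haar measure on $\mathrm{U}(k)$. Invariance under unit scalars therefore gives $\phi(h\det^{-k})=c\cdot h(x)$ for $h\in S_u$, with $c\neq0$. In particular $\phi$ kills $S_u\det^{1-k}$. By Stokes' theorem it also kills all derivatives with respect to the $B_{ij}$, so it kills $F_{k-1}$. Hence $h\det^{-k}\in F_{k-1}$ implies $h(x)=0$, as required.
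\end{proof}

\begin{lemma}\label{lem:addQ}
If $M\in\opmod_{\GL}(\D_X)$ has none of $D_1,\dots,D_n$ as a quotient, then $M\in\add(Q)$.
\end{lemma}

\begin{proof}
We first describe the submodules $N\subseteq S_{\det}\oo W$, where $W$ is a finite dimensional vector space. By Schur's lemma, the image of $N\cap(F_k\oo W)$ in $(F_k/F_{k-1})\oo W$ is $(F_k/F_{k-1})\oo W_k$ for some subspace $W_k\subseteq W$. Since $\GL$ is reductive, for $v\in W_k$ the class of $\det^{-k}\oo v$ lifts to a semi-invariant of the same weight in $N$. Since there is a dense orbit, every semi-invariant of this weight has the form $\det^{-k}\oo v'$, so the lift is $\det^{-k}\oo v$ itself. Thus $F_k\oo W_k\subseteq N$. It follows that $W_0\supseteq\dots\supseteq W_n$ and $N=\sum_kF_k\oo W_k$. A basis of $W$ adapted to this flag shows that
\begin{equation}\label{eq:quotients}
(S_{\det}\oo W)/N\in\add(Q).
\end{equation}
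The case $W=\C$ shows that the $F_k$ are the only submodules of $S_{\det}$.

Next we check that $S_{\det}$ is projective in $\opmod_{\GL}(\D_X)$. It is injective, because the functor $\Hom(-,S_{\det})=\Hom((-)|_{O_n},\OO_{O_n})$ is exact by Section~\ref{subsec:equivariant}. Hence $\mathbb{D}\mathcal{F}(S_{\det})$ is projective, and it surjects onto $\mathbb{D}\mathcal{F}(S)=D_0=S_{\det}/F_{n-1}$. Lift this surjection to a map $\mathbb{D}\mathcal{F}(S_{\det})\to S_{\det}$. Its image is not contained in $F_{n-1}$, so the map is onto. The two modules have the same length, so it is an isomorphism.

Finally, let $M_0\subseteq M$ be the sum of the images of all maps $S_{\det}\to M$. If $M_0\neq M$ then $M/M_0$ has a simple quotient, which must be $D_0$. Lifting $S_{\det}\onto D_0$ to $M$ gives a map whose image is not in $M_0$, which is absurd. So $M$ is a quotient of some $S_{\det}\oo W$, and \eqref{eq:quotients} applies.
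\end{proof}

\subsection{Setting a column equal to zero}

We now compute $\rho$ on both families of modules.

\begin{lemma}\label{lem:restriction}
Let $0\leq p\leq n$.
\begin{enumerate}
\item[(a)] The complex $\rho D_p$ has cohomology only in degree $p$, and $[H^p(\rho D_p)]=[D'_p]+[D'_{p-1}]$.
\item[(b)] We have $\rho Q_p\simeq D'_p[-p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variety $\pi_p^{-1}(X')$ consists of the pairs $(V,A)$ such that $A$ kills both $V$ and the last basis vector $e_n$. The closed subset where $e_n\in V$ is $Y'_p$. On its complement, $V$ is the graph of a linear form on an $(n-p)$-dimensional subspace of $\C^{n-1}$, so the complement is a vector bundle of rank $n-p$ over $Y'_{p-1}$. Since $d_p-d'_p=p=d_p-d'_{p-1}-2(n-p)$, base change and \eqref{eq:small} give a distinguished triangle
\[\Sol(D'_{p-1})[p]\lra\Sol(D_p)|_{X'}\lra\Sol(D'_p)[p]\overset{+1}{\lra}.\]
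It corresponds to a triangle $D'_p[-p]\to\rho D_p\to D'_{p-1}[-p]$, which proves (a).

(b) We use descending induction on $p$. We have $\rho Q_n=0$ because $\det$ vanishes on $X'$ and acts invertibly on $Q_n=S_{\det}$. Suppose that (b) holds for some $p\geq1$. By (a) and \eqref{eq:DQQ}, the complex $\rho Q_{p-1}$ has no cohomology outside degrees $p-1$ and $p$, and there is an exact sequence
\[0\lra H^{p-1}(\rho Q_{p-1})\lra H^p(\rho D_p)\lra D'_p\lra H^p(\rho Q_{p-1})\lra0.\]
The last term is a quotient of $D'_p$ supported in $\ol{O}'_{p-1}$, so it vanishes. By (a), the first term is then $D'_{p-1}$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:parity}}\label{subsec:parity}

Let $M\in\opmod_{\GL}(\D_X)$ and $0\leq s<n$. By Lemma~\ref{lem:restriction}(a) and induction on length,
\begin{equation}\label{eq:two-degrees}
[H^k(\rho M):D'_s]=0\quad\mbox{unless }k=s\mbox{ or }k=s+1.
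\end{equation}
Put $a_s(M)=[H^s(\rho M):D'_s]$ and $b_s(M)=[H^{s+1}(\rho M):D'_s]$. These numbers have two properties.

\begin{enumerate}
\item[(i)] \emph{If $M$ is supported in $\ol{O}_{n-1}$ and all $a_s(M)$ vanish, then $M=0$.} Indeed,
\[a_s(M)-b_s(M)=[M:D_s]-[M:D_{s+1}],\]
since both sides are additive on short exact sequences and they agree on simple modules. The hypotheses give $[M:D_0]\leq[M:D_1]\leq\dots\leq[M:D_n]=0$.

\item[(ii)] \emph{If all $b_s(M)$ vanish, then $M\in\add(Q)$.} Indeed, suppose that $M\onto D_{s+1}$, with kernel $N$. In the exact sequence
\[H^{s+1}(\rho M)\lra H^{s+1}(\rho D_{s+1})\lra H^{s+2}(\rho N),\]
the factor $D'_s$ occurs in the middle term, but by \eqref{eq:two-degrees} not in the last. This forces $b_s(M)>0$. So there is no such quotient, and Lemma~\ref{lem:addQ} applies.
\end{enumerate}

Now consider the spectral sequence $E_2^{k,j}=H^k(\rho H^j(K))\Longrightarrow H^{k+j}(\rho K)$. By \eqref{eq:two-degrees}, the factor $D'_s$ occurs only in the adjacent columns $k=s$ and $k=s+1$. Every differential raises $k$ by at least $2$, so $D'_s$ does not occur in the image of any of them. Therefore
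\[c_{s,j}=a_s(H^j(K))+b_s(H^{j-1}(K)).\]
For $j\not\equiv\epsilon$ both terms vanish for every $s$, so $H^j(K)=0$ by (i), and $H^{j-1}(K)\in\add(Q)$ by (ii). For $j\equiv\epsilon$ we thus have $H^j(K)\in\add(Q)$ and $c_{s,j}=a_s(H^j(K))$. By Lemma~\ref{lem:restriction}(b), this is the number of summands $Q_s$ in $H^j(K)$. The summand $Q_n$ is excluded by the assumption on supports.\qed

\subsection{The proof of Theorem~\ref{thm:square}}

Let $t\leq r\leq n-1$. The factor $D'_s$ can occur in $H^k_{\ol{O}'_t}(D'_r)$ only if
\begin{equation}\label{eq:parity}
k\equiv(r-t)^2+(r-s)\equiv s-t.
\end{equation}
For $r>t$ this follows from Theorem~\ref{thm:factors} applied to $X'$, and for $r=t$ it is clear. Note that the resulting parity does not depend on $r$.

Let $M$ be either $D_p$ or $Q_p$, with $p>t$, and let $K=R\Gamma_{\ol{O}_t}M$. By Lemma~\ref{lem:restriction} we have $\rho M\simeq M'[-p]$, where $M'$ is a module with composition factors among $D'_p$ and $D'_{p-1}$. By \eqref{eq:commute},
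\[c_{s,j}=[H^{j+s-p}_{\ol{O}'_t}(M'):D'_s],\]
and by \eqref{eq:parity} this vanishes unless $j\equiv p-t$. Proposition~\ref{prop:parity} shows that $H^j_{\ol{O}_t}(M)\simeq\bigoplus_sQ_s^{\oplus c_{s,j}}$, which belongs to $\add(Q)$.

If $M=Q_p$ then $M'=D'_p$. For $p=n$ this is zero, and so are both sides of \eqref{eq:square}. For $p<n$, the polynomial $\sum_jc_{s,j}\cdot q^j$ is $q^{p-s}$ times the coefficient of $[D'_s]$ in the formula \eqref{eq:factors} for $n\times(n-1)$ matrices. This product is the coefficient of $[Q_s]$ in \eqref{eq:square}.\qed

\subsection{The proof of Corollary~\ref{cor:lyubeznik}(b)}

For $p<n$ we have $H^{\bullet}_{\ol{O}_p}(Q_n)=0$, so the sequence $0\to S\to Q_n\to Q_{n-1}\to0$ gives
\[H^{n^2-j}_{\ol{O}_p}(S)\simeq H^{(n+1)(n-1)-j}_{\ol{O}_p}(Q_{n-1}).\]
For $p=n-1$ this module is $Q_{n-1}$ if $j=n^2-1$, and is zero otherwise. By \eqref{eq:square}, $H^{\bullet}_{\ol{O}_0}(Q_{n-1})$ is a single copy of $D_0$ in degree $n^2-1$, so $L^{n,n}_{n-1}=(qw)^{n^2-1}$.

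For $p\leq n-2$, observe that \eqref{eq:square} is the formula \eqref{eq:factors} for $(n+1)\times(n-1)$ matrices, with every $D_s$ replaced by $Q_s$. All the modules involved are direct sums of copies of the $Q_s$, and $Q_0=D_0$. The calculation in Section~\ref{subsec:lyub-a} therefore applies unchanged, and gives $L_p^{n,n}=L_p^{n+1,n-1}$.\qed

\begin{thebibliography}{HTT08}

\bibitem[BG99]{BG99} T.~Braden and M.~Grinberg, \emph{Perverse sheaves on rank stratifications}, Duke Math. J. \textbf{96} (1999), 317--362.

\bibitem[BFL90]{BFL90} P.~Bressler, M.~Finkelberg, and V.~Lunts, \emph{Vanishing cycles on Grassmannians}, Duke Math. J. \textbf{61} (1990), 763--777.

\bibitem[Del78]{Del78} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978), 226--241.

\bibitem[EGZ09]{EGZ09} W.~Ebeling and S.~M. Gusein-Zade, \emph{On indices of 1-forms on determinantal singularities}, Proc. Steklov Inst. Math. \textbf{267} (2009), 113--124.

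\bibitem[GM83]{GM83} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[GM88]{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HTT08]{HTT08} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Mathematics, vol.~236, Birkh\"auser, 2008.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LR20]{LR20} A.~C. L\H{o}rincz and C.~Raicu, \emph{Iterated local cohomology groups and Lyubeznik numbers for determinantal rings}, Algebra Number Theory \textbf{14} (2020), 2533--2569. arXiv:1805.08895.

\bibitem[LW19]{LW19} A.~C. L\H{o}rincz and U.~Walther, \emph{On categories of equivariant $\D$-modules}, Adv. Math. \textbf{351} (2019), 429--478.

\bibitem[Lyu93]{Lyu93} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

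\bibitem[Per24]{Per24} M.~Perlman, \emph{Local cohomology with support in Schubert varieties}, arXiv:2405.02142 (2024).

\bibitem[Per26]{Per26} M.~Perlman, \emph{Local cohomology with Schubert support on compact Hermitian symmetric spaces}, arXiv:2609.22960 (2026).

\bibitem[Rai16]{Rai16} C.~Raicu, \emph{Characters of equivariant $\D$-modules on spaces of matrices}, Compos. Math. \textbf{152} (2016), 1935--1965.

\bibitem[RW14]{RW14} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory \textbf{8} (2014), 1231--1257.

\bibitem[RW16]{RW16} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in ideals of symmetric minors and Pfaffians}, J. Lond. Math. Soc. (2) \textbf{94} (2016), 709--725.

\bibitem[Zel83]{Zel83} A.~V. Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983), 142--144.

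\end{thebibliography}

\end{document}
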